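\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{teo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{rema}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\mZ}{\mathbb Z}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mK}{\mathbb K}
\newcommand{\co}{\mathscr O}
\newcommand{\cA}{\mathscr A}
\newcommand{\cB}{\mathscr B}
\newcommand{\cC}{\mathscr C}
\newcommand{\cE}{\mathscr E}
\newcommand{\cF}{\mathscr F}
\newcommand{\cH}{\mathscr H}
\newcommand{\cK}{\mathscr K}
\newcommand{\cL}{\mathscr L}
\newcommand{\cM}{\mathscr M}
\newcommand{\cV}{\mathscr V}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fX}{{\mathfrak X}}
\newcommand{\oK}{{\overline K}}
\newcommand{\oL}{{\overline L}}
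\newcommand{\oR}{{\overline R}}
\newcommand{\oU}{{\overline U}}
\newcommand{\oX}{{\overline X}}
\newcommand{\ox}{{\overline x}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\rH}{\mathrm H}
\newcommand{\rR}{\mathrm R}
\newcommand{\bMod}{\mathbf{Mod}}
\newcommand{\bMH}{\mathbf{MH}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[The $p$-adic Simpson equivalence without almost purity]
{The $p$-adic Simpson equivalence for Dolbeault modules, without almost purity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article gives a short proof of the main theorem of Abbes and Gros in \cite{ag}, their global form of the correspondence initiated by Faltings \cite{fa2}: Dolbeault modules and solvable Higgs bundles form equivalent categories, through two explicit functors (\cite{ag} 12.26). We keep their hypotheses, categories and functors. The original proof rests on Faltings' almost purity theorem and on the computations of Galois cohomology in \cite{ag1}. Ours uses neither. Its only input from $p$-adic Galois theory is the Ax--Sen--Tate theorem for a valued field. From \cite{ag} we take only the construction of the objects in the statement. The general facts that we quote are collected in \S\ref{not}.

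Let $X$ be an adequate logarithmic scheme over the ring of integers of a $p$-adic field $K$ \eqref{X}, endowed with a deformation over Fontaine's first thickening, and let $\fX$ be the $p$-adic completion of $X\otimes\co_\oK$. The completed Faltings topos of $X$ has a projection $\top$ to $\fX$, and it carries Higgs--Tate algebras $\cC^r$ indexed by the rational numbers $r>0$. The difficulty of the theorem lies in computing their direct images. We prove \eqref{direct} that
\[
\co_\fX\stackrel{\sim}{\longrightarrow}\top_*(\cC^r)\qquad\text{for every } r>0.
\]
In (\cite{ag} 11.18) this is obtained after inverting $p$ and letting $r$ tend to $0$, from estimates modulo $p^n$ that must be uniform in $n$. We avoid these estimates by treating all $n$ at once. At each point, a section of $\top_*(\cC^r)$ is a convergent power series fixed by a Galois group. Over a generic point of the special fibre its coefficients lie in a valued field, where the Ax--Sen--Tate theorem and Kummer theory show that the series is constant \eqref{field}. It remains to extend this constant from the generic points to the whole special fibre. The minimal polynomial of an approximation to it reduces to $(Y-b)^\ell$, where $b$ is a rational function on the special fibre. Since that fibre is Frobenius split, $b$ is regular, and one concludes by successive approximation \eqref{approx}. This is the step that replaces almost purity.

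Section~\ref{gen} contains this commutative algebra. In \S\ref{HT} we write the Higgs--Tate algebras in coordinates and prove their Poincar\'e lemma with arbitrary coefficients, so that no flatness statement is needed later. Section~\ref{inv} computes $\top_*(\cC^r)$. In \S\ref{dolb} we embed both sides of the correspondence fully faithfully in one category. The equivalence \eqref{main} follows at once, and there are no choices to compare. Section~\ref{coh} is a complement on which nothing else depends. It recovers the second theorem of Abbes and Gros, the comparison of cohomologies (\cite{ag} 12.34). There, as in their proof, almost purity is used.

The theory of \cite{ag} has been extended in \cite{ag2} and \cite{agt2}. Pro-\'etale analogues are due to Wang \cite{wa} and Min--Wang \cite{mw} for good reduction, and to Sheng--Wang \cite{sw} for semi-stable reduction. These works also show that small objects are admissible, a separate question that we do not treat. As far as we know, they all compute the invariants of their period ring by almost purity or by perfectoid descent.

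Most of our ingredients are known. The decomposition under the characters of a Kummer tower comes from the method of Tate \cite{ta}, Hyodo \cite{hy} and Faltings \cite{fa1}. The computations in \ref{coord}, \ref{poinc} and \ref{acyc} are variants of those in \cite{ag1}; see also \cite{wa,mw}. Testing at the generic points of the special fibre is the principle behind the purity theorems of Tsuji \cite{ts1} and He \cite{he}. Kedlaya and Liu relate the Ax--Sen--Tate theorem to the seminormality of a rigid space (\cite{kl} \S8.2). Lemma~\ref{split} is the classical fact that toric rings are Frobenius split and that split rings are weakly normal (cf.\ \cite{bk} Chap.~1). Section~\ref{dolb} follows Fontaine's formalism of admissible objects, and ind-objects were brought into this subject in \cite{ag2}. What we have not found elsewhere is Proposition~\ref{approx} and the resulting proof of the equivalence.

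\section{Notations and conventions}\label{not}

{\em Rings are commutative with unit. The letters $r$ and $r'$ denote positive rational numbers, and inductive limits over $r$ are taken as $r$ decreases to $0$.}

\subsection{}
Let $K$ be a complete discretely valued field of characteristic $0$ whose residue field $k$ is algebraically closed of characteristic $p$. Fix an algebraic closure $\oK$, with completion $C$ and absolute value $|\ |$. Fix also compatible rational powers $p^r\in\oK$ and a compatible system $\underline\zeta=(\zeta_{p^n})$ of primitive $p^n$-th roots of unity. For $\alpha=l/p^n$ put $\zeta^\alpha=\zeta_{p^n}^l$. Then
\begin{equation}\label{zeta}
|\zeta^\alpha-1|\geq|p|^{1/(p-1)}\qquad\text{if }\alpha\notin\mZ .
\end{equation}

\subsection{}\label{X}
Give $S=\Spec(\co_K)$ the logarithmic structure of its closed point $s$, and let $(X,\cM_X)$ be {\em adequate} over $S$ (\cite{ag} 4.7). Thus $X$ is of finite type, logarithmically smooth and saturated over $S$. \'Etale locally around each point of $X_s$, it has a chart giving a strict \'etale morphism to
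\begin{equation}\label{chart}
\Spec\bigl(\co_K[P]/(e^\lambda-\pi)\bigr).
\end{equation}
Here $\pi$ is a uniformizer, $P$ is a fine saturated monoid with $P^\gp$ free, $\lambda\in P$, and \eqref{chart} is itself logarithmically smooth and saturated over $S$. Adequacy also imposes normal crossings on the generic fibre; our arguments use this only through \ref{AP}.

A logarithmically smooth and saturated $S$-scheme is flat, with reduced special fibre (\cite{ka1} 4.5, \cite{ts2} II.4.2). It is normal and stays so after every finite extension of $K$, and its logarithmic structure is trivial on a dense open subset (\cite{ka2} 4.1, 8.2 and 11.6). We write $X^\circ$ for the largest such open subset of $X$. For an $X$-scheme $U$ we put $\oU=U\otimes_{\co_K}\co_\oK$ and $U^\circ=U\times_XX^\circ$.

\subsection{}\label{topos}
The Faltings topos $\widetilde E$ is defined by the site of pairs $(V\to U)$, with $U$ \'etale over $X$ and $V$ finite \'etale over $\oU^\circ$ (\cite{agt} VI.10.1). Its ring $\overline\cB$ assigns to $(V\to U)$ the functions on the integral closure of $\oU$ in $V$. Let $\widetilde E_s$ be the closed subtopos lying over $X_s$, and $\sigma$ its projection to the \'etale topos of $X_s$.

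We write $\cB$ for the projective system $(\overline\cB/p^n)_{n\geq1}$ of rings of $\widetilde E_s$. A $\cB$-module is a projective system $M=(M_n)$ of $\overline\cB/p^n$-modules. It is {\em adic} if $M_{n+1}/p^n\simeq M_n$ for all $n$. Let $\fX$ be the $p$-adic completion of $\oX$, whose underlying space is $X_s$. The morphism $\top$, from the topos of projective systems ringed by $\cB$ to the Zariski topos of $\fX$, is given by
\begin{equation}\label{top}
\Gamma(W,\top_*M)=\varprojlim_n\Gamma(W,\sigma_*M_n)\qquad(W\subset X_s\text{ open}).
\end{equation}

\subsection{}\label{stalk}
Let $\ox$ be a geometric point of $X_s$. Let $R$ be the strict local ring of $X$ at $\ox$, and put $R_0=R/\pi R$ and $A=R\otimes_{\co_K}\co_\oK$. Let $K'\subset\oK$ be a finite extension of $K$ with uniformizer $\pi'$. Since $k$ is algebraically closed, the ring $R'=R\otimes_{\co_K}\co_{K'}$ satisfies $R'/\pi'R'=R_0$. By \ref{X} it is a normal noetherian local domain. Hence the union $A$ of the $R'$ is a normal domain.

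Let $F=\Frac(A)$, and let $F^\ur$ be a maximal algebraic extension of $F$ unramified over $\Spec(A)^\circ$. Put $G=\Gal(F^\ur/F)$, and let $B$ be the integral closure of $A$ in $F^\ur$. These data define a point of $\widetilde E_s$. The stalk $\cF_{[\ox]}$ of a sheaf $\cF$ at this point is a discrete $G$-set, and the stalk of $\overline\cB/p^n$ is $B/p^n$. We use two general facts about the topos (\cite{agt} VI.10.30--VI.10.32): these points form a conservative family as $\ox$ varies, and for every abelian sheaf $\cF$,
\begin{equation}\label{Rsigma}
(\rR^q\sigma_*\cF)_\ox=\rH^q(G,\cF_{[\ox]}).
\end{equation}
Before \S\ref{coh}, only the case $q=0$ is needed.

\begin{teo}[Ax--Sen--Tate, \cite{ax}]\label{AST}
Let $L$ be a complete non-archimedean valued field of characteristic $0$, $\oL$ an algebraic closure, and $L'$ a subextension of $\oL/L$. The elements of the completion of $\oL$ fixed by $\Gal(\oL/L')$ form the closure of $L'$.
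\end{teo}

\section{The generic points of the special fibre}\label{gen}

\subsection{}\label{norm}
We keep the notation of \ref{stalk} and fix a chart \eqref{chart} near $\ox$. Let $(\mathfrak p_j)_{j\in J}$ be the finitely many minimal primes of the reduced ring $R_0$, and let $\kappa_j$ be their residue fields. The total ring of fractions of $R_0$ is $\prod_j\kappa_j$.

Each $\mathfrak p_j$ defines a discrete valuation on $\Frac(R')$, with uniformizer $\pi'$ and residue field $\kappa_j$. Letting $K'$ grow, we obtain pairwise inequivalent absolute values $|\ |_j$ on $F$ that extend the one on $\oK$. Let $L_j$ be the completion of $F$ for $|\ |_j$. It contains $C$ and has residue field $\kappa_j$. Let $\Sigma$ be the set of all $F$-embeddings $\tau\colon F^\ur\to\oL_j$, for all $j$, and put
\[
\|x\|=\max_{\tau\in\Sigma}|\tau(x)|\qquad(x\in F^\ur).
\]
This norm is ultrametric, submultiplicative and $G$-invariant.

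\begin{lem}\label{ball}
The ring $B$ is the unit ball of $B[\frac1p]$ for $\|\ \|$, and the maps $A/p^n\to B/p^n$ are injective.
\end{lem}

Indeed, a nonzero element of $R'[\frac1p]$ can be written $\pi'^{\,l}a$ with $l\in\mZ$ and $a\in R'\smallsetminus\pi'R'$, and $\|a\|=1$ because $R_0$ is reduced. So $A$ is the unit ball of $A[\frac1p]$. Elements of $B$ are integral over $A$, hence have norm at most $1$. Conversely, let $x\in B[\frac1p]$ have norm at most $1$. The coefficients of its minimal polynomial over $F$ lie in the normal ring $A[\frac1p]$ and have norm at most $1$. They therefore lie in $A$, and $x\in B$. The second assertion follows from $B\cap F=A$.

\begin{lem}\label{pbasis}
The group $P^\gp/\mZ\lambda$ is free. Let $t_1,\dots,t_d\in P^\gp$ lift a basis of it, and denote their images in $F^\times$ by the same letters. For each $j$ there are integers $h_i$ such that the $u_i=t_i/\pi^{h_i}$ satisfy $|u_i|_j=1$ and reduce to a $p$-basis of $\kappa_j$.
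\end{lem}

The valuation of $\Frac(R)$ at $\mathfrak p_j$ induces a linear form $h\colon P^\gp\to\mZ$, nonnegative on $P$, with $h(\lambda)=1$. Hence $P^\gp=\mZ\lambda\oplus\ker(h)$. Take $h_i=h(t_i)$, so that the $u_i$ come from a basis of $\ker(h)$.

The ring $R_0$ is a strict localization of $\Lambda=k[P]/(e^\lambda)$, which is equidimensional of dimension $d$. So $\kappa_j$ is separable algebraic over the residue field $\kappa$ of $\Lambda$ at a minimal prime, and $\kappa$ has transcendence degree $d$ over $k$. For $m\in P$, the image of $e^m$ in $\kappa_j$ is zero if $h(m)>0$, and is a Laurent monomial in the residues $\overline u_i$ otherwise. Thus $\kappa\subset k(\overline u_1,\dots,\overline u_d)\subset\kappa_j$. The $\overline u_i$ are therefore a separating transcendence basis of $\kappa_j$ over the perfect field $k$, hence a $p$-basis.

\begin{lem}\label{split}
Let $b\in\prod_j\kappa_j$. If the polynomial $(Y-b)^\ell$ has its coefficients in $R_0$ for some $\ell\geq1$, then $b\in R_0$.
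\end{lem}

Write $\ell=p^i\ell'$ with $\ell'$ prime to $p$. One coefficient of $(Y^{p^i}-b^{p^i})^{\ell'}$ is $-\ell'b^{p^i}$, so $b^{p^i}\in R_0$. It is thus enough to show that $b^p\in R_0$ implies $b\in R_0$.

Define an additive map $\phi\colon k[P]\to k[P]$ by $\phi(ce^m)=c^{1/p}e^{m/p}$ if $m\in pP^\gp$, and $\phi(ce^m)=0$ otherwise. This makes sense because $P$ is saturated and $P^\gp$ is free. The map $\phi$ splits the Frobenius: $\phi(1)=1$ and $\phi(v^pw)=v\phi(w)$. It preserves the ideal $(e^\lambda)$, which is spanned by monomials and is radical by \ref{X}. So it induces a splitting of the Frobenius of $\Lambda$. As $R_0$ is ind-\'etale over $\Lambda$, its Frobenius is the base change of that of $\Lambda$, and $\phi$ extends to a splitting for $R_0$.

Now write $b=w/v$ with $v,w\in R_0$ and $v$ not a zero divisor. Then $w=\phi(w^p)=\phi(v^pb^p)=v\phi(b^p)$, whence $b=\phi(b^p)\in R_0$.

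\begin{prop}\label{approx}
Let $x\in B$ and $n\geq1$. If $\|x-b\|\leq|p|^n$ for some $b\in F$, then $x\in A+p^nB$.
\end{prop}

Choose $K'$ such that $b\in\Frac(R')$. We prove by induction on $l\geq0$ that, for all $x\in B$ and $b\in\Frac(R')$,
\[
\|x-b\|\leq|\pi'|^l\quad\Longrightarrow\quad x\in R'+\pi'^{\,l}B .
\]
This is trivial for $l=0$. Let $l\geq1$. Then $\|b\|\leq1$, so $b$ has a residue $\overline b\in\prod_j\kappa_j$. Let $Q\in A[Y]$ be the minimal polynomial of $x$ over $F$. Its roots in $\oL_j$ are the $\tau(x)$, and all of them are at distance less than $1$ from $b$. Hence the image of $Q$ in $R_0[Y]$ is $(Y-\overline b)^{\deg Q}$. By \ref{split}, $\overline b$ is the residue of some $a\in R'$.

Since $\pi'$ is a uniformizer of $\Frac(R')$ at every $\mathfrak p_j$, we have $\|b-a\|\leq|\pi'|$, and so $\|x-a\|\leq|\pi'|$. By \ref{ball}, $(x-a)/\pi'$ lies in $B$. We conclude by applying the induction hypothesis to $(x-a)/\pi'$ and $(b-a)/\pi'$.

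\section{The Higgs--Tate algebras in coordinates}\label{HT}

\subsection{}\label{def}
Let $\xi$ be the generator $[p^\flat]-p$ of the kernel of Fontaine's map $\mathrm W(\co_\oK^\flat)\to\co_C$, and write $\cA_2(-)=\mathrm W((-)^\flat)/\xi^2$. As in \cite{ag}, we assume given a smooth logarithmic deformation $\widetilde X$ of $X\otimes_{\co_K}\co_C$ over $\cA_2(\co_\oK)$. Let $\widetilde\Omega^1$ denote the logarithmic differentials of $X/S$, and let $\Omega$ be the locally free $\co_\fX$-module $\xi^{-1}\widetilde\Omega^1\otimes\co_\fX$. For a $\cB$-module $M$ we abbreviate $\top^*(\Omega)\otimes_\cB M$ to $\Omega\otimes M$.

We recall the construction of (\cite{ag} \S10). Let $U$ run through a basis of small affine \'etale $X$-schemes, and let $\oR_U$ be the integral closure of a component of $\oU$ in the universal cover of the corresponding component of $\oU^\circ$. The ring $\cA_2(\oR_U)$ is a square-zero thickening of the $p$-adic completion $\oR_U^\wedge$, and it carries a logarithmic structure. A section $t$ of $\cM_X$ over $U$, together with a compatible system $t^\flat$ of $p$-power roots of its image in $\oR_U$, defines a section $[t^\flat]$ of this structure that lifts $t$. The notation extends to quotients of such sections.

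The local extensions of $\Spec(\oR_U^\wedge)\to\widetilde X$ to logarithmic morphisms $\Spec(\cA_2(\oR_U))\to\widetilde X$ over $\cA_2(\co_\oK)$ form a torsor $\cL_U$ under $\Hom(\widetilde\Omega^1(U),\xi\oR_U^\wedge)$. The affine functions on $\cL_U$ form a Galois-equivariant extension
\[
0\to\oR_U^\wedge\to\cF_U\to\xi^{-1}\widetilde\Omega^1(U)\otimes\oR_U^\wedge\to0 .
\]
Let $\cF^r_U$ be its pull-back under multiplication by $p^r$ on the quotient, and put $\cC^r_U=\varinjlim_m\mathrm{Sym}^m(\cF^r_U)$. Sheafifying $U\mapsto\cC^r_U/p^n$ gives a ring $\cC^r_n$ of $\widetilde E_s$. The {\em Higgs--Tate algebra} of thickness $r$ is the $\cB$-algebra $\cC^r=(\cC^r_n)_n$. (In \cite{ag}, our $\cB$ and $\cC^r$ are denoted by $\breve{\overline{\cB}}$ and $\breve{\cC}^{(r)}$.) Let
\[
\delta_r\colon\cC^r\to\Omega\otimes\cC^r
\]
be $p^r$ times its universal $\cB$-derivation. For $r\geq r'$, the inclusions $\cF_U^r\subset\cF_U^{r'}$ give homomorphisms $\iota\colon\cC^r\to\cC^{r'}$ that commute with these derivations.

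\begin{rema}
The construction requires the Frobenius of $\oR_U/p$ to be surjective. This need not bring almost purity back in. One may replace $U$ by its henselization along $p$, which changes no stalk and hence none of the sheaves $\cC^r_n$. The standard elementary argument then applies. For $x\in\oR_U$, the polynomial $Y^{p^2}-pY-x$ has derivative $-p(1-pY^{p^2-1})$, so it defines a finite \'etale cover of the generic fibre. It therefore has a root $y\in\oR_U$, and $(y^p)^p\equiv x \bmod p$.
\end{rema}

\subsection{}\label{chi}
Fix $\ox$ and $t_1,\dots,t_d$ as in \ref{pbasis}. The forms $\omega_i=\xi^{-1}d\log t_i$ are a basis of $\xi^{-1}\widetilde\Omega^1$ at $\ox$. The $t_i$ are invertible on $\Spec(A)^\circ$, so they have compatible systems $t_i^\flat$ of $p$-power roots in $F^\ur$. Let $\chi=(\chi_1,\dots,\chi_d)\colon G\to\mZ_p^d$ be their Kummer character:
\[
g(t_i^{1/p^n})=\zeta_{p^n}^{\chi_i(g)}\,t_i^{1/p^n}.
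\]
Define $\rho\in\co_C$ by $[\underline\zeta]=1+\rho\xi$ in $\cA_2(\co_\oK)$. The element $([\underline\zeta]-1)/([\underline\zeta^{1/p}]-1)$ is another generator of the ideal $(\xi)$, so $|\rho|=|\zeta_p-1|=|p|^{1/(p-1)}$.

\begin{lem}\label{coord}
There are isomorphisms $(\cC^r_n)_{[\ox]}\simeq(B/p^n)[z_1,\dots,z_d]$, compatible as $n$ varies, under which
\[
g(z_i)=z_i-p^r\rho\,\chi_i(g)\quad(g\in G),\qquad
\delta_r=p^r\sum_i\omega_i\otimes\frac{\partial}{\partial z_i},\qquad
\iota(z_i)=p^{r-r'}z_i .
\]
\end{lem}

Let $U$ be a small affine neighbourhood of $\ox$ on which the chart is defined. Since $U$ is affine, each $t_i$ lifts to a section $\tilde t_i$ of $\cM_{\widetilde X}^\gp$ over the \'etale $\widetilde X$-scheme that deforms $U\otimes\co_C$. For a local section $\psi$ of $\cL_U$, both $\psi^*(\tilde t_i)$ and $[t_i^\flat]$ lift $t_i$. We may therefore write
\[
\psi^*(\tilde t_i)=(1+\xi y_i(\psi))\,[t_i^\flat].
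\]
By the definition of the torsor structure, $y_i$ is an affine function with linear part $\omega_i$. Hence $1$ and the $z_i=p^ry_i$ form a basis of $\cF^r_U$, and $\cC^r_U=\oR_U^\wedge[z_1,\dots,z_d]$. The formulas for $\delta_r$ and $\iota$ follow.

An element $g$ of the Galois group leaves $\tilde t_i$ unchanged and multiplies $[t_i^\flat]$ by $[\underline\zeta^{\chi_i(g)}]=1+\xi\rho\chi_i(g)$. Thus $g(y_i)=y_i-\rho\chi_i(g)$. These coordinates are compatible with shrinking $U$, and sheafification does not change stalks. The lemma follows.

\begin{lem}\label{poinc}
Let $D^r$ be the complex with $\co_C$ in degree $-1$ and $\co_C[z_1,\dots,z_d]\otimes\bigwedge^q(\bigoplus_i\co_C\omega_i)$ in degree $q\geq0$, whose differentials are the inclusion of the constants and $\delta_r$. For $r>r'$ there is an integer $c\geq0$, depending only on $r$, $r'$ and $d$, such that $p^c\iota\colon D^r\to D^{r'}$ is homotopic to zero.
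\end{lem}

Give each $z_i$ and each $\omega_i$ weight $1$. The part of weight $0$ is the identity map of $\co_C$, which is contractible. Let $\eta$ be the $\co_C[z]$-linear antiderivation with $\eta(\omega_i)=z_i$. In weight $w\geq1$, Euler's identity gives $\delta_r\eta+\eta\delta_r=p^rw$, and $\iota$ is divisible by $p^{(r-r')(w-d)}$. Choose $c$ such that
\[
c+(r-r')(w-d)\geq r+v_p(w)\qquad\text{for all }w\geq1 .
\]
Then $p^c\iota\eta/(p^rw)$ has integral coefficients, and it is the required homotopy in weight $w$.

\begin{cor}\label{poincM}
Let $M$ be any $\cB$-module. The map $M\to\cC^r\otimes_\cB M$ is injective. For $r>r'$, the map induced by $\iota$ on the cohomology of the complexes
\[
M\to\cC^r\otimes_\cB M\xrightarrow{\ \delta_r\otimes1\ }\Omega\otimes\cC^r\otimes_\cB M\to\wedge^2\Omega\otimes\cC^r\otimes_\cB M\to\cdots
\]
is killed by a power of $p$.
\end{cor}

Indeed, by \ref{coord} the $n$-th component of this complex has stalk $D^r\otimes_{\co_C}(M_n)_{[\ox]}$, and $d$ is bounded as $\ox$ varies.

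\section{Galois invariants}\label{inv}

\subsection{}\label{kummer}
We keep the notation of \ref{norm} and \ref{chi}. Fix $j$, write $L=L_j$, and let $\mathbf C$ be the completion of $\oL$. We again write $\chi\colon\Gal(\oL/L)\to\mZ_p^d$ for the Kummer character of the $t_i$. It is also that of the units $u_i$ of \ref{pbasis}, since $L$ contains $\oK$. Its kernel has fixed field $L_\infty=L(u_1^{1/p^\infty},\dots,u_d^{1/p^\infty})$.

Put $I=(\mZ[\frac1p]\cap[0,1))^d$. By \ref{pbasis}, the monomials $u^\alpha$ for $\alpha\in I$ have residues that are linearly independent over $\kappa_j$. They are therefore an orthonormal basis of $L_\infty$ over $L$:
\begin{equation}\label{orth}
\Bigl|\sum_\alpha c_\alpha u^\alpha\Bigr|=\max_\alpha|c_\alpha|\qquad(c_\alpha\in L).
\end{equation}
In particular, adjoining the $p^n$-th roots of the $u_i$ gives an extension of degree $p^{nd}$, so $\chi$ is surjective.

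\begin{lem}\label{field}
Let $a\in C$ satisfy $0<|a|<|p|^{1/(p-1)}$. Let $\Gal(\oL/L)$ act semilinearly on the Tate algebra $\mathbf C\langle z_1,\dots,z_d\rangle$ by $g(z_i)=z_i-a\chi_i(g)$. Then the ring of invariants is $L$.
\end{lem}

Let $f$ be invariant. The kernel of $\chi$ fixes the $z_i$, so by \ref{AST} the coefficients of $f$ lie in the closure of $L_\infty$. By \eqref{orth} there is a unique expansion $f=\sum_{\alpha\in I}f_\alpha u^\alpha$, where the $f_\alpha\in L\langle z\rangle$ tend to $0$ for the Gauss norm. Let $\mathbf e_i$ be the $i$-th basis vector of $\mZ_p^d$. Invariance under an element $g$ with $\chi(g)=\mathbf e_i$ reads
\[
\zeta^{\alpha_i}f_\alpha(z-a\mathbf e_i)=f_\alpha(z).
\]
It follows that
\[
|\zeta^{\alpha_i}-1|\,|f_\alpha|=|f_\alpha(z-a\mathbf e_i)-f_\alpha(z)|\leq|a|\,|f_\alpha| .
\]
By \eqref{zeta}, $f_\alpha=0$ as soon as some $\alpha_i\neq0$. So $f=f_0$ lies in $L\langle z\rangle$ and is invariant under translation by $a\mZ^d$. Hence
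\[
\frac{\partial f}{\partial z_i}=\lim_{n\to\infty}\frac{f(z+p^na\mathbf e_i)-f(z)}{p^na}=0
\]
for every $i$, and $f$ is constant.

\begin{prop}\label{local}
Let $G$ act on $(B/p^n)[z]$ as in \ref{coord}, for some $r>0$. If $f=(f_n)_{n\geq1}$ is a compatible system of $G$-invariant elements $f_n\in(B/p^n)[z]$, then $f_n\in A/p^n$ for every $n$.
\end{prop}

Let $\tau\colon F^\ur\to\oL_j$ belong to $\Sigma$. It maps $B$ into the valuation ring of $\oL_j$, so it sends $f$ to an element $\tau(f)$ of the Tate algebra over the completion of $\oL_j$. For each $\gamma\in\Gal(\oL_j/L_j)$ there is $g\in G$ with $\gamma\tau=\tau g$, and then $\chi(\gamma)=\chi(g)$. Thus $\tau(f)$ is invariant. Since $r>0$, Lemma~\ref{field} applies with $a=p^r\rho$ and shows that $\tau(f)$ is a constant $b_j\in L_j$. This constant depends only on $j$, because $G$ acts transitively on the $F$-embeddings of $F^\ur$ in $\oL_j$. Explicitly, the nonconstant coefficients of $f$ are killed by every $\tau\in\Sigma$, hence vanish by \ref{ball}; so $f$ is a $G$-invariant element of $\varprojlim B/p^n$, and $\tau g(f)=\tau(f)$.

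Fix $n$ and lift $f_n$ to $x\in B$. Then $|\tau(x)-b_j|\leq|p|^n$ for every $\tau$ with values in $\oL_j$. By weak approximation there is $b\in F$ with $|b-b_j|_j\leq|p|^n$ for all $j$. Hence $\|x-b\|\leq|p|^n$, and $x\in A+p^nB$ by \ref{approx}.

\begin{cor}\label{direct}
For every $r>0$, the homomorphism $\co_\fX\to\top_*(\cC^r)$ is an isomorphism.
\end{cor}

By \eqref{Rsigma} and \ref{coord}, the stalk at $\ox$ of $\co_\oX/p^n\to\sigma_*(\cC^r_n)$ is the map $A/p^n\to((B/p^n)[z])^G$. It is injective by \ref{ball}, so $\co_\oX/p^n$ is a subsheaf of $\sigma_*(\cC^r_n)$. By \eqref{top}, a section of $\top_*(\cC^r)$ over an open subset $W$ is a compatible system of sections $f_n\in\Gamma(W,\sigma_*\cC^r_n)$. By \ref{local}, every germ of $f_n$ lies in this subsheaf. Hence $(f_n)$ belongs to $\varprojlim_n\Gamma(W,\co_\oX/p^n)=\Gamma(W,\co_\fX)$.

\section{Dolbeault modules}\label{dolb}

\subsection{}\label{cats}
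Let $\bMod_\mQ(\cB)$ be the category of $\cB$-modules up to isogeny: its groups of morphisms are the $\Hom_\cB(M,M')\otimes\mQ$. It is abelian, and the localization functor is exact. For an object $M$ of this category, $\top_*M$ and $\rR^q\top_*M$ denote the usual direct images with $p$ inverted.

A {\em Higgs module} is an $\co_\fX[\frac1p]$-module $N$ with a linear map $\theta\colon N\to\Omega\otimes N$ such that $\theta\wedge\theta=0$. It is a {\em Higgs bundle} if $N$ is locally a direct summand of a free module of finite type. In that case $N=N^\circ[\frac1p]$ for a coherent $\co_\fX$-module $N^\circ$ (\cite{ab} 2.10.24), and $\top^*N$ denotes $\top^*(N^\circ)$ up to isogeny. As $N^\circ$ is finitely presented and $X_s$ is noetherian, $\Hom(N^\circ,-)$ commutes with inverting $p$. So $\top^*N$ is functorial in $N$, and
\begin{equation}\label{adj0}
\Hom(\top^*N,M)=\Hom(N,\top_*M)\qquad(M\in\bMod_\mQ(\cB)).
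\end{equation}

\subsection{}\label{Xi}
Let $\Xi^r$ be the category of $\cC^r$-modules with integrable $\delta_r$-connection, up to isogeny. It is the category $\Xi^r_\mQ$ of (\cite{ag} 12.7). An object consists of an isogeny $u\colon\cE\to\cE'$ of $\cC^r$-modules and a $\cB$-linear map $\nabla_0\colon\cE\to\Omega\otimes\cE'$ satisfying $\nabla_0(cx)=\delta_r(c)\otimes u(x)+c\nabla_0(x)$, such that $\nabla=u^{-1}\nabla_0$ is integrable. We denote it simply by $(\cE,\nabla)$. The morphisms are the elements of $\Hom_{\cC^r}(\cE_1,\cE_2)\otimes\mQ$ that commute with $\nabla$.

For an object $M$ of $\bMod_\mQ(\cB)$, a Higgs bundle $N$ and an object $\cE$ of $\Xi^r$, put
\begin{align*}
\fS^r(M)&=(\cC^r\otimes M,\ \delta_r\otimes1), & \cK^r(\cE)&=\ker(\nabla),\\
\top^{r+}(N)&=(\cC^r\otimes\top^*N,\ \delta_r\otimes1+1\otimes\theta), & \top^r_+(\cE)&=(\top_*\cE,\ \top_*\nabla).
\end{align*}
The objects on the left lie in $\Xi^r$, while $\cK^r(\cE)$ lies in $\bMod_\mQ(\cB)$ and $\top^r_+(\cE)$ is a Higgs module. A $\cC^r$-linear map out of $\fS^r(M)$ or $\top^{r+}(N)$ amounts to a $\cB$-linear map out of $M$ or $\top^*N$. By the Leibniz rule, compatibility with $\nabla$ can be tested on the latter. With \eqref{adj0} this gives
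\begin{equation}\label{adj}
\begin{aligned}
\Hom(\fS^r(M),\cE)&=\Hom(M,\cK^r(\cE)),\\
\Hom(\top^{r+}(N),\cE)&=\Hom(N,\top^r_+(\cE)).
\end{aligned}
\end{equation}

For $r\geq r'$, extension of scalars along $\iota$ is a functor $\Xi^r\to\Xi^{r'}$, written $\cE\mapsto\cE^{r'}$. It carries $\fS^r$ to $\fS^{r'}$ and $\top^{r+}$ to $\top^{r'+}$. The maps $\cE\to\cE^{r'}$ make $\cK^{r'}(\cE^{r'})$ and $\top^{r'}_+(\cE^{r'})$ into inductive systems, compatibly with \eqref{adj}.

\begin{defi}[\cite{ag} 12.10 and 12.11]\label{assoc}
Let $M$ be an adic $\cB$-module of finite type, taken up to isogeny, and let $N$ be a Higgs bundle. They are {\em associated} if $\fS^r(M)\simeq\top^{r+}(N)$ in $\Xi^r$ for some $r>0$. The module $M$ is {\em Dolbeault} if it is associated with some $N$. The bundle $N$ is {\em solvable} if it is associated with some $M$.
\end{defi}

These objects form full subcategories $\bMod_\mQ^{\mathrm{Dolb}}(\cB)$ and $\bMH^{\mathrm{sol}}$. The functors of Abbes and Gros are
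\[
\cH(M)=\varinjlim_r\top^r_+(\fS^r(M)),\qquad
\cV(N)=\varinjlim_r\cK^r(\top^{r+}(N)).
\]
The first limit always exists. The existence of the second in $\bMod_\mQ(\cB)$ is part of the theorem.

\subsection{}\label{germ}
Let $\Xi$ be the inductive limit of the categories $\Xi^r$. Its objects are the objects of all the $\Xi^r$, and
\[
\Hom_\Xi(\cE_1,\cE_2)=\varinjlim_r\Hom_{\Xi^r}(\cE_1^r,\cE_2^r).
\]
The $\fS^r$ and the $\top^{r+}$ define functors $\fS$ and $\top^+$ with values in $\Xi$. In the other direction, we attach functorially to an object $\cE$ of $\Xi$ the Higgs module $\top_+(\cE)=\varinjlim_r\top^r_+(\cE^r)$ and the ind-object $\cK(\cE)=(\cK^r(\cE^r))_r$ of $\bMod_\mQ(\cB)$.

\begin{prop}\label{ff}
\begin{itemize}
\item[{\rm(i)}] For every Higgs bundle $N$ and every $r>0$, the canonical map $N\to\top^r_+(\top^{r+}(N))$ is an isomorphism.
\item[{\rm(ii)}] For every object $M$ of $\bMod_\mQ(\cB)$, the canonical map $M\to\cK(\fS(M))$ is an isomorphism of ind-objects.
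\item[{\rm(iii)}] The functors $\fS$ and $\top^+$ are fully faithful.
\end{itemize}
\end{prop}

(i) The underlying map $N\to\top_*(\cC^r\otimes\top^*N)$ does not involve $\theta$. It is functorial and additive in the module $N$, and it commutes with restriction to open subsets of $X_s$. We may therefore assume that $N$ is a direct summand of a free module of finite type, and then that $N=\co_\fX[\frac1p]$. This case is \ref{direct}.

(ii) By \ref{poincM}, the map $M\to\cK^r(\fS^r(M))$ is a monomorphism, and for $r>r'$ the transition map $\cK^r(\fS^r(M))\to\cK^{r'}(\fS^{r'}(M))$ factors through $M$. These factorizations are unique, so they are compatible and define the inverse.

(iii) By \eqref{adj} and (ii),
\[
\Hom_\Xi(\fS(M),\fS(M'))=\varinjlim_r\Hom(M,\cK^r(\fS^r(M')))=\Hom(M,M').
\]
The same computation, with (i) in place of (ii), applies to $\top^+$.

\begin{teo}[\cite{ag} 12.26]\label{main}
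For every Dolbeault module $M$, the Higgs module $\cH(M)$ is a solvable Higgs bundle associated with $M$. For every solvable Higgs bundle $N$, the limit $\cV(N)$ exists and is a Dolbeault module associated with $N$. The functors
\[
\cH\colon\bMod_\mQ^{\mathrm{Dolb}}(\cB)\to\bMH^{\mathrm{sol}},\qquad
\cV\colon\bMH^{\mathrm{sol}}\to\bMod_\mQ^{\mathrm{Dolb}}(\cB)
\]
are mutually quasi-inverse equivalences.
\end{teo}

Indeed, $M$ and $N$ are associated exactly when $\fS(M)\simeq\top^+(N)$ in $\Xi$. Let $\Xi_0\subset\Xi$ be the full subcategory of objects that are isomorphic both to some $\fS(M)$, with $M$ adic of finite type, and to some $\top^+(N)$, with $N$ a Higgs bundle. By \ref{ff}(iii) we have two equivalences
\[
\bMod_\mQ^{\mathrm{Dolb}}(\cB)\xrightarrow{\ \fS\ }\Xi_0\xleftarrow{\ \top^+\ }\bMH^{\mathrm{sol}} .
\]
By \ref{ff}(i), the restriction of $\top_+$ to $\Xi_0$ is a quasi-inverse of the second. By \ref{ff}(ii), for $\cE$ in $\Xi_0$ the ind-object $\cK(\cE)$ is isomorphic to a Dolbeault module. That module is then the inductive limit of the system $\cK(\cE)$, and $\cE\mapsto\varinjlim\cK(\cE)$ is a quasi-inverse of the first equivalence.

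Since $\cH=\top_+\circ\fS$ and $\cV=(\varinjlim\cK)\circ\top^+$, the theorem follows. We also obtain canonical functorial isomorphisms in $\Xi$,
\begin{equation}\label{can}
\top^+(\cH(M))\simeq\fS(M),\qquad\fS(\cV(N))\simeq\top^+(N).
\end{equation}

\section{Cohomology of Dolbeault modules}\label{coh}

\subsection{}\label{AP}
We now use Faltings' almost purity theorem (\cite{fa1} \S2b; see \cite{ag1} 6.16 and its corollaries), through the following consequence. Let $U$ be a small affine with an adequate chart $P$, and consider the group of Galois automorphisms of $\oR_U$ that fix all roots of the elements of $P$. Its higher cohomology with values in the discrete module $\oR_U$ is killed by the maximal ideal of $\co_\oK$.

This group is normal in the kernel of $\chi$, with quotient of order prime to $p$. So the same holds for the kernel of $\chi$. Passing to the limit over the neighbourhoods $U$ of $\ox$, and writing $H=\ker(\chi\colon G\to\mZ_p^d)$, we get
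\begin{equation}\label{ap}
p\cdot\rH^q(H,B)=0\qquad(q\geq1).
\end{equation}

\subsection{}
Call an inductive system $(Z^r)_{r>0}$ in an abelian category {\em negligible} if, for all $r>r'$, the map $Z^r\to Z^{r'}$ is killed by a power of $p$. This property is preserved by additive functors and by subquotients. It is preserved by extensions too, as one sees by inserting an index between $r$ and $r'$.

\begin{prop}\label{acyc}
For every $q\geq1$, the system $(\rR^q\top_*(\cC^r))_{r>0}$ is negligible.
\end{prop}

We first show that the systems
\begin{equation}\label{systems}
\rH^0(G,(B/p^n)[z])\big/(A/p^n)\qquad\text{and}\qquad\rH^q(G,(B/p^n)[z])\quad(q\geq1)
\end{equation}
are negligible, with exponents independent of $n$ and $\ox$. The dependence on $r$ is that of \ref{coord}.

We have $G/H=\mZ_p^d$ by \ref{kummer}, and $H$ fixes the $z_i$. By \eqref{ap} and the Hochschild--Serre spectral sequence, the map
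\[
\rH^q(\mZ_p^d,(B^H/p^n)[z])\to\rH^q(G,(B/p^n)[z])
\]
has kernel and cokernel killed by a power of $p$ that depends only on $q$. So it is enough to treat its source.

Next, $B^H=\bigoplus_{\alpha\in I}B_\alpha$, where $B_\alpha=B\cap Ft^\alpha$ and $B_0=A$. Indeed, write $x\in B^H$ as a finite sum of elements $x_\alpha\in Ft^\alpha$. Each $x_\alpha$ is a $\oK$-linear combination of conjugates of $x$, so it lies in $B[\frac1p]$. Moreover $\|x_\alpha\|\leq\|x\|$ by \eqref{orth}. Hence $x_\alpha\in B$ by \ref{ball}.

Put $\partial_i=p^r\partial/\partial z_i$; these operators commute with $\iota$. Translation of $z_i$ by $-p^r\rho$ is the operator
\[
\exp(-\rho\partial_i)=1-\rho\partial_iU_i,\qquad U_i=\sum_{l\geq0}\frac{(-\rho\partial_i)^l}{(l+1)!}.
\]
As $v_p((l+1)!)\leq l/(p-1)$, the operator $U_i$ preserves $\co_C[z]$. It is invertible because $U_i-1$ lowers degrees. The cohomology of $\mZ_p^d$ with values in $(B_\alpha/p^n)[z]$ is that of the Koszul complex of the commuting operators
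\[
(\zeta^{\alpha_i}-1)-\zeta^{\alpha_i}\rho\partial_iU_i\qquad(1\leq i\leq d).
\]

If some $\alpha_i\neq0$, then $\zeta^{\alpha_i}-1$ divides $\rho$ by \eqref{zeta}. The $i$-th operator is then $\zeta^{\alpha_i}-1$ times an automorphism that commutes with all the operators, so the cohomology is killed by $p$. If $\alpha=0$, the automorphisms $-U_i$ identify the complex with the Koszul complex of the $\rho\partial_i$ on $(A/p^n)[z]$, compatibly with $\iota$. The differential of the latter is $\rho\delta_r$. Its part of weight $0$ is $A/p^n$ in degree $0$, and on the part of positive weight the homotopy of \ref{poinc} shows that $\rho p^c\iota$ is homotopic to zero. This proves the claim about \eqref{systems}.

Now factor $\top=\mu\circ\breve\sigma$. Here $\breve\sigma$ is $\sigma$ applied termwise to projective systems, and $\mu_*$ sends a projective system of \'etale sheaves on $X_s$ to its limit on the Zariski site. The functors $\rR^q\breve\sigma_*$ are computed termwise. By \eqref{Rsigma} and the claim, the $\rR^q\breve\sigma_*(\cC^r)$ for $q\geq1$ form negligible systems. So do the cokernels of the injections $(\co_\oX/p^n)_n\to\breve\sigma_*(\cC^r)$. Finally $(\co_\oX/p^n)_n$ is $\mu_*$-acyclic: on an affine open subset its terms have no higher \'etale cohomology, and the transition maps on sections are surjective. The Leray spectral sequence gives the proposition.

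\begin{teo}[\cite{ag} 12.34]\label{comp}
Let $M$ be a Dolbeault module, and let $\mK^\bullet(\cH(M))$ be the Dolbeault complex $\wedge^\bullet\Omega\otimes\cH(M)$. For every $q\geq0$ there is a canonical functorial isomorphism
\[
\rR^q\top_*(M)\simeq\rH^q(\mK^\bullet(\cH(M))).
\]
\end{teo}

For an object $\cE$ of $\Xi$, let $\mK^\bullet(\cE^r)$ be the complex $(\wedge^\bullet\Omega\otimes\cE^r,\nabla)$, and put
\[
h^q(\cE)=\varinjlim_r\rR^q\top_*(\mK^\bullet(\cE^r)).
\]
This is a functor on $\Xi$. We evaluate it on the two sides of the first isomorphism in \eqref{can}.

By \ref{poincM}, the transition maps vanish on the cohomology objects of the cones of $M\to\mK^\bullet(\fS^r(M))$. The hypercohomology of these bounded complexes therefore has zero inductive limit. Hence $h^q(\fS(M))=\rR^q\top_*(M)$.

Let $N$ be a Higgs bundle. Reducing to the trivial bundle as in \ref{ff}(i), we deduce from \ref{direct} and \ref{acyc} that $\varinjlim_r\rR^j\top_*(\mK^i(\top^{r+}(N)))$ equals $\mK^i(N)$ for $j=0$ and vanishes for $j\geq1$. Hence $h^q(\top^+(N))=\rH^q(\mK^\bullet(N))$. Taking $N=\cH(M)$ proves the theorem.

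\end{document}
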